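\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={6in,8.5in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}

\begin{document}

\title{Radially collapsed snaking near a supercritical Turing bifurcation: the critical radius and a stack of isolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large steady circular and spherical fronts in two-component reaction-diffusion systems, such as the complex Ginzburg-Landau equation with 1:1 resonance, are analyzed near the point at which the inner state of a steady planar front undergoes a supercritical Turing bifurcation. Under nondegeneracy hypotheses on the planar front, these solutions are proved to obey an explicit quadratic equation for the amplitude at the core, in every dimension $d>1$. The branch of circular fronts either has no folds beyond a fixed radius, uniformly up to the codimension-two point, or turns back into a second branch whose members carry a spot at their center. In the latter case a stack of isolas follows. The turn occurs at $\lambda_r\rho\simeq\frac{d-1}{2}\log(\lambda_i\rho)+\log 4C_*$, where $\rho$ is the radius, $\pm\lambda_r\pm i\lambda_i$ are the spatial eigenvalues of the inner state, and $C_*$ is given in closed form. This law replaces the heuristic critical radius of Ma and Knobloch.
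\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Spatially localized structures (LS) often arise when a front between two coexisting states is stationary or nearly so \cite{BHL}. If both states are homogeneous and the front has an oscillatory tail, two fronts in one dimension can lock at a discrete set of separations. The resulting LS lie on a branch with infinitely many folds, which converge to the parameter value $\gamma^{CS}$ at which a single front is steady. This behavior is known as collapsed snaking \cite{KW}.

Less is known in higher dimensions. Small radial solutions near a Turing bifurcation were constructed by Scheel \cite{Scheel}, Lloyd and Sandstede \cite{LS}, McCalla and Sandstede \cite{MS} and, for general dimension, Hill \cite{Hill}. Among them is a solution called spot A, which owes its existence to the quadratic nonlinearity. Bramburger et al.\ \cite{Betal} analyzed wide radial roll patterns in conservative spatial systems, mainly in dimension $1+\epsilon$. Byrnes et al.\ \cite{Byrnes} constructed large spots in a singularly perturbed vegetation model. Gomila and Knobloch \cite{GK} described how curvature changes the scaling of collapsed snaking.

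The closest earlier work is that of Ma and Knobloch \cite{MK} on the forced complex Ginzburg-Landau equation (FCGLE) with 1:1 resonance,
\begin{equation}\label{eq:fcgl}
A_t=(1+i\alpha)\nabla^2A+(\mu+i\nu)A-(1+i\beta)|A|^2A+\gamma .
\end{equation}
They computed steady circular fronts between an inner equilibrium $A^+$ and an outer equilibrium $A^-$, near a codimension-two point where a planar front is steady and $A^+$ undergoes a supercritical Turing bifurcation; see also \cite{MBK}. They found that the folds stop at a critical radius, and named this structure radially collapsed snaking (RCS). By balancing the tail of the front against its curvature they predicted that
\begin{equation}\label{eq:MK}
\rho^{RCS}=\lambda_r^{-1}\bigl(\log\lambda_r^{-1}+\log\log\lambda_r^{-1}+O(1)\bigr),\qquad\lambda_r\to0,
\end{equation}
where $\pm\lambda_r\pm i\lambda_i$ are the spatial eigenvalues of $A^+$. They also noticed that the amplitude at the core departs from the one assumed in this argument.

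In this paper we determine rigorously what happens in this limit. The main difficulty is that $A^+$ loses hyperbolicity, and the limiting front decays only algebraically. We find that the tail never competes with the curvature in the range of (\ref{eq:MK}). Folds arise instead because the tail focuses at the center, where it meets the nonlinearity that creates spot A. This changes both the critical radius and the topology of the bifurcation diagram.

We treat the general radial problem
\begin{equation}\label{eq:rad}
u_{rr}+\frac{2m}{r}u_r+F(u;p)=0,\qquad u_r(0)=0,\quad u(\infty)=A^-,\qquad m\equiv\frac{d-1}{2}>0,
\end{equation}
where $u\in\mathbb R^2$, $F$ is smooth, $p=(\nu,\gamma)$, and the dimension $d>1$ is any fixed real number. No variational structure is assumed. In \S\ref{sec:fronts} we state the hypotheses and reduce (\ref{eq:rad}) to two scalar equations. In \S\ref{sec:folds} we deduce the bifurcation diagram, and we conclude in \S\ref{sec:end}. The reduction is proved in Appendix~A. Appendix~B shows that the hypotheses can be met.

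\section{Circular fronts}\label{sec:fronts}

In this section we describe the codimension-two point $p_*=(\nu_*,\gamma_*)$ (\S\ref{sec:hyp}), state the reduced equations (\S\ref{sec:red}), and evaluate the local coefficients for the FCGLE (\S\ref{sec:fcgl}).

\subsection{The codimension-two point}\label{sec:hyp}

\noindent\textbf{(H1)} There are smooth families of equilibria $A^\pm(p)$. The matrix $F_u(A^-;p_*)$ has no eigenvalue in $[0,\infty)$, and $F_u(A^+;p_*)$ is a nontrivial Jordan block with eigenvalue $k_*^2$, $k_*>0$.
\medskip

Let $K(p)$ be the principal square root of $F_u(A^+;p)$. Write $K=kI+N$ with $N$ traceless, and set $\Lambda=\det N$. We use a basis $e_1,e_2$, smooth in $p$, in which $Ne_2=e_1$ and $Ne_1=-\Lambda e_2$. The Turing curve is $\Lambda=0$. For $\Lambda>0$ the spatial eigenvalues of $A^+$ are $\pm\lambda\pm ik$ with $\lambda=\sqrt\Lambda$, so $\lambda=\lambda_r$ and $k=\lambda_i$.

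The deviation $v=u-A^+$ satisfies $\nabla^2v+K^2v=g(v)$, where $g=Q(v,v)+C(v,v,v)+O(|v|^4)$ with $Q$ and $C$ symmetric. With a subscript $2$ on a bracket denoting the $e_2$ component, define at $p_*$
\begin{equation}\label{eq:bq}
\begin{gathered}
b=[Q(e_1,e_1)]_2,\qquad q=\frac1{2k}\bigl[2Q(e_1,\hat v)+3C(e_1,e_1,e_1)\bigr]_2,\\
\hat v=\bigl(2K^{-2}+(K^2-4k^2)^{-1}\bigr)Q(e_1,e_1).
\end{gathered}
\end{equation}
The number $q$ is the usual cubic coefficient of the Turing bifurcation.

\medskip
\noindent\textbf{(H2)} $b\ne0$, and the bifurcation is supercritical: $q>0$.

\medskip
\noindent\textbf{(H3)} The equation $U''+F(U;p_*)=0$ has a solution with $U(-\infty)=A^+$ and $U(+\infty)=A^-$. Every bounded solution of $v''+F_u(U;p_*)v=0$ is a multiple of $U'$.
\medskip

We show in Appendix~A that there is then a constant $\theta_\infty$ with
\[
U(x)-A^+=2\sqrt{2/q}\,|x|^{-1}\bigl(\cos(k_*x+\theta_\infty)e_1+o(1)\bigr),\qquad x\to-\infty .
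\]
We also show that $\psi''+F_u(U;p_*)^T\psi=0$ has a nonzero bounded solution, unique up to a factor, and that the following improper integrals over $\mathbb R$ converge:
\begin{equation}\label{eq:mel}
S_\nu=\int\psi\cdot F_\nu\,dx,\qquad S_\gamma=\int\psi\cdot F_\gamma\,dx,\qquad S_\kappa=2m\int\psi\cdot U'\,dx .
\end{equation}

\noindent\textbf{(H4)} At $p_*$ the numbers $S_\gamma$, $S_\kappa$, $\Lambda_\gamma$ and $S_\gamma\Lambda_\nu-S_\nu\Lambda_\gamma$ are nonzero.
\medskip

Thus the front responds to $\gamma$ and to curvature, and the curve of steady planar fronts meets the Turing curve transversally.

\subsection{Reduced equations}\label{sec:red}

Define the constants
\begin{equation}\label{eq:const}
C_d=\frac{2^m\Gamma(d/2)}{\sqrt\pi},\quad I_d=\frac{2\pi}{3\Gamma(m)}\Bigl(\frac38\Bigr)^m,\quad B=\frac{C_dI_d\,b}{k_*^2},\quad C_*=\frac{8I_d|b|}{k_*^2}\sqrt{\frac2q},
\end{equation}
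and define $\phi$ by $e^{-i\phi}=\mathrm{sgn}(b)\,e^{i(\theta_\infty+m\pi/2)}$. The quantity
\begin{equation}\label{eq:M}
M(\rho,p)=C_*(k_*\rho)^me^{-\lambda(p)\rho}
\end{equation}
measures the tail of a front of radius $\rho$ at the center, in units of the amplitude of spot A.

\begin{theorem}\label{thm:red}
Assume (H1)--(H4), and fix $M_0>1$ and $\eta>0$. There exist $\eta_0>0$ and $C^1$ functions $E,S$ on
\[
\cD=\{(a,\rho,p):\ |a|<M_0+2,\ \ \rho>0,\ \ |p-p_*|+\rho^{-1}<\eta_0,\ \ \Lambda>0,\ \ M<M_0\}
\]
with the following properties. All limits are taken as $(p,\rho^{-1})\to(p_*,0)$ in $\cD$.

(i) Each solution of
\begin{equation}\label{eq:red}
a+a^2=M\cos(k\rho+\phi)+E(a,\rho,p),\qquad S(a,\rho,p)=0
\end{equation}
gives a solution $u$ of (\ref{eq:rad}) with
\[
u(0)=A^++\lambda a\,e_1/B+O(\lambda^2),\qquad \sup_{r\ge0}|u(r)-U(r-\rho)|\to0 .
\]
This correspondence is continuous and injective. Every solution of (\ref{eq:rad}) that is sufficiently close to one of these, in $C^1$ and in $p$, is again one of these.

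(ii) $|E|\le\eta(|a|+M)$ and $|\partial_aE|+|\partial_\rho E|+\rho^{-2}|\nabla_pE|\le\eta$.

(iii) $\nabla_pS\to(S_\nu,S_\gamma)$, $\rho^2\partial_\rho S\to-S_\kappa$, $\rho^2\partial_aS\to0$, and
\[
S=S_\nu(\nu-\nu_*)+S_\gamma(\gamma-\gamma_*)+S_\kappa\rho^{-1}+o(|p-p_*|+\rho^{-1}).
\]
\end{theorem}

The second equation in (\ref{eq:red}) is the force balance at the front. The first says that the core must absorb the incoming tail. For small $M$ it has two roots. The root $a\approx0$ is a plain circular front. The root $a\approx-1$ is a circular front with spot A of \cite{LS,Hill} at its center.

\subsection{The 1:1 FCGLE}\label{sec:fcgl}

Steady solutions $A=A^+(1+w)$ of (\ref{eq:fcgl}) satisfy
\[
\nabla^2w+\Omega w-\Theta\bar w=\Theta(w^2+2|w|^2+|w|^2w),\quad \Theta=\frac{1+i\beta}{1+i\alpha}|A^+|^2,\quad\Omega=\frac{\mu+i\nu}{1+i\alpha}-2\Theta .
\]
At a Turing point $k^2=\Re\,\Omega$, and $T\equiv\Im\,\Omega=\pm|\Theta|$. Write $\Theta=iTe^{2i\vartheta}$. In the variable $w$ we may take $e_1=e^{i\vartheta}$ and $e_2=-i(k/T)e^{i\vartheta}$. With $s=Tk^{-2}\cos\vartheta\,(1+2\cos2\vartheta)$, Eq.~(\ref{eq:bq}) gives
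\[
b=-kTs,\qquad q=-\frac{T^2}{2k^2}\Bigl(3\cos2\vartheta+\frac{76}{9}s^2-\frac{40}{3}s\cos\vartheta\sin2\vartheta\Bigr).
\]
Here $\cos^22\vartheta=(\beta-\alpha)^2/[(1+\alpha^2)(1+\beta^2)]$. For the values $\alpha=-3/2$, $\beta=6$ of \cite{MK} this equals $225/481$. Since $b=0$ requires $\cos2\vartheta\in\{-1,-1/2\}$, we have $b\neq0$ at every Turing point. Supercriticality in the relevant range is shown in \cite{MBK}. The global hypotheses (H3) and (H4) are consistent with the computations in \cite{MBK,MK}, but we do not prove them for the FCGLE.

\section{Folds and isolas}\label{sec:folds}

As in \cite{MK}, we now fix $\nu$ and use $\gamma$ as the bifurcation parameter. A fold is a local extremum of $\gamma$ on the solution set. In \S\ref{sec:rcs} we determine the diagram, and in \S\ref{sec:int} we compare it with (\ref{eq:MK}).

\subsection{Radially collapsed snaking}\label{sec:rcs}

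Set
\[
c_0=-S_\kappa/S_\gamma,\qquad\chi=c_0\Lambda_\gamma,\qquad\delta=(\Lambda_\nu-\Lambda_\gamma S_\nu/S_\gamma)(\nu-\nu_*).
\]
For fixed $(a,\rho,\nu)$ the admissible values of $\gamma$ in $\cD$ form an interval, on which $S$ is strictly monotone. Hence $S=0$ is a graph $\gamma=\hat\gamma(a,\rho)$. By Theorem~\ref{thm:red}(iii), on this graph
\begin{equation}\label{eq:slice}
\rho^2\partial_\rho\hat\gamma=-c_0+o(1),\qquad\rho^2\partial_a\hat\gamma=o(1),\qquad\Lambda=\delta+\chi/\rho+o(|\delta|+\rho^{-1}).
\end{equation}
For $\delta>0$, letting $\rho\to\infty$ shows that $\delta$ is, to leading order, the value of $\lambda_r^2$ at the collapse point $\gamma^{CS}$. The sign of $\chi$ says whether curvature moves the branch away from the Turing instability ($\chi>0$) or towards it ($\chi<0$). We write $\bar M(\rho)$ and $\Phi(\rho)$ for the values of $M$ and $k\rho+\phi$ at $\gamma=\hat\gamma(0,\rho)$.

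\begin{theorem}\label{thm:folds}
Assume (H1)--(H4), and fix $M_0>1$ and $0<\eta_1<1/8$. There is a radius $\rho_0$ such that the following holds, in $\rho\ge\rho_0$, for all $\nu$ sufficiently close to $\nu_*$.

(a) If $\chi>0$ and $\delta\ge0$, there are two branches $a_\pm(\rho)$, defined for all $\rho\ge\rho_0$. Neither has a fold.

(b) If $\chi\delta<0$, two branches $a_\pm(\rho)$ start from $\rho=\rho_0$ (if $\chi>0$) or from $\rho=\infty$ (if $\chi<0$), and have no folds until $\bar M=1/4-\eta_1$. They then join. The connected set so formed has at least one fold, and all of its folds satisfy
\begin{equation}\label{eq:foldloc}
|M-\tfrac14|\le2\eta_1,\qquad\rho=(1+o(1))\,|\chi/\delta|\quad\text{as }\delta\to0 .
\end{equation}

(c) If $\chi\delta<0$, each period $(2l-1)\pi\le\Phi\le(2l+1)\pi$, $l\in\mathbb Z$, on which $1/4+\eta_1\le\bar M\le M_0$ contains exactly one isola of (\ref{eq:red}) and no other solution of (\ref{eq:red}). Each isola has at least two folds. As $\delta\to0$ the number of these isolas is asymptotic to
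\[
\frac{(d-1)k_*}{2\pi|\chi|}\,\log\frac{4M_0}{1+4\eta_1}\,\log\frac1{|\delta|}.
\]

On the branches in (a) and (b), $a_+=O(M)$ and $a_-=-1+O(M+\eta_1)$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:red} with $M_0+1$ in place of $M_0$, and with $\eta$ small compared with $\eta_1$. In $\cD$ we have $\lambda\rho\ge m\log\rho-O(1)$, so $\lambda\rho\to\infty$. Also $\partial_\gamma\log M=O(\rho/\lambda)$. By (\ref{eq:slice}), varying $a$ changes $\log M$ and $k\rho$ only by $o(1)$, and
\begin{equation}\label{eq:slow}
\Phi'=k_*+o(1),\qquad(\log\bar M)'=\frac m\rho-\lambda+\frac{\chi+o(1)}{2\lambda\rho}=o(1).
\end{equation}

We first find the range of $\rho$. Wherever $\delta+\chi/\rho$ is positive and comparable with $|\delta|+1/\rho$, the number $M$ is small, and Theorem~\ref{thm:red}(iii) and the intermediate value theorem give a point of the graph. This applies at $\rho=\rho_0$ if $\chi>0$, and for $\rho\ge2|\chi|/\delta$ if $\chi<0<\delta$. The graph continues for as long as it stays in $\cD$.

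In case (a) we have $\Lambda\ge\chi/(2\rho)$. Hence $\bar M\le C\rho^m\exp(-\sqrt{\chi\rho/2})<1/8$ for all $\rho\ge\rho_0$.

If $\chi\delta<0$, then (\ref{eq:slice}) would force $\Lambda<0$ beyond $\rho\approx|\chi/\delta|$, so $\bar M$ must reach $M_0$. Wherever $1/8\le\bar M\le M_0$ we have $\lambda\rho=m\log\rho+O(1)$, and so $\Lambda=o(1/\rho)$. Equations (\ref{eq:slice}) and (\ref{eq:slow}) then give
\begin{equation}\label{eq:rate}
\rho=(1+o(1))|\chi/\delta|,\qquad(\log\bar M)'=\frac{\chi+o(1)}{(d-1)\log(1/|\delta|)} .
\end{equation}
Thus $\bar M$ crosses the interval $[1/8,M_0]$ once, monotonically.

On the graph, the first equation in (\ref{eq:red}) becomes
\begin{equation}\label{eq:plane}
H(a,\rho)\equiv(a+\tfrac12)^2-\tfrac14-\bar M\cos\Phi-\tilde E=0,\qquad\|\tilde E\|_{C^1}=O(\eta).
\end{equation}
Where $\bar M\le1/4-\eta_1$ there are exactly two roots $a_\pm(\rho)$. They are simple, have bounded derivatives, and obey the stated estimates by Theorem~\ref{thm:red}(ii). Along them $d\gamma/d\rho=-(c_0+o(1))\rho^{-2}\ne0$. This proves (a) and the first part of (b).

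On a period as in (c), $H$ is $C^1$-close to $(a+\frac12)^2-\frac14-M_1\cos\Phi$ for a constant $M_1\in[1/4+\eta_1,M_0]$. The critical values of this function are $-\frac14\pm M_1\ne0$, and its zero set is one closed curve inside the period. The same is therefore true of $H$. By Theorem~\ref{thm:red}(i) this curve is an isola of (\ref{eq:rad}), and $\gamma$ has a maximum and a minimum on it. The count follows by integrating (\ref{eq:rate}).

Finally, consider the rectangle in the $(a,\rho)$ plane between the line $\bar M=1/4-\eta_1$ and the first line $\Phi\in\pi+2\pi\mathbb Z$ on which $\bar M\ge1/4+\eta_1$. The function $H$ has two simple zeros on the first side and is positive on the other three. Every regular level set of $H$ near zero thus contains an arc that joins two points of the first side. A Hausdorff limit of such arcs is a connected subset of $\{H=0\}$ joining $a_+$ to $a_-$. Both branches enter the rectangle with $\gamma$ strictly monotone in the same direction. So $\gamma$ has an extremum on their connected component in the interior of the rectangle, where (\ref{eq:foldloc}) holds.
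\end{proof}

\subsection{Interpretation: the critical radius}\label{sec:int}

Since $\eta_1$ is arbitrary, Theorem~\ref{thm:folds}(b) says that the branch turns at $4M=1$ in the limit $\delta\to0$. That is,
\begin{equation}\label{eq:law}
\lambda_r\rho\simeq\frac{d-1}2\log(\lambda_i\rho)+\log4C_* ,
\end{equation}
with an error that can be made as small as we please. The constant depends only on the local coefficients $b$, $q$ and $k_*$, and not on the shape of the front. Solving for $\rho$ gives
\begin{equation}\label{eq:law2}
\rho^{RCS}=\frac{d-1}{2\lambda_r}\bigl(\log\lambda_r^{-1}+\log\log\lambda_r^{-1}+O(1)\bigr),
\end{equation}
where $\lambda_r$ is evaluated at the fold. In the plane this is asymptotically half of (\ref{eq:MK}).

The difference is greater if $\lambda_r$ is evaluated at the collapse point, so that $\lambda_r^2\simeq\delta>0$. For $\chi>0$ the critical radius then stays bounded as $\lambda_r\to0$. For $\chi<0$ it is asymptotic to $|\chi|\lambda_r^{-2}$. Equation (\ref{eq:MK}) holds in neither case.

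Two effects are responsible. First, the supercritical cubic term limits the amplitude of the exponential part of the tail to $O(\lambda_r)$. Its effect on the force balance is then $o(\rho^{-2})$, too weak to compete with curvature. Second, curvature shifts $\lambda_r^2$ by $\chi/\rho$, which is not negligible at the relevant radii.

For the FCGLE at $\nu=5$, the computations in \cite{MK} give $c_0>0$, and $A^+$ is Turing-stable above the Turing point, so that $\Lambda_\gamma>0$. If these signs persist to $p_*$, then $\chi>0$. Case (a) then applies on the Turing-stable side. On the other side the circular fronts turn back before they reach the Turing curve, and a stack of isolas follows. These statements are asymptotic and do not conflict with the folds of moderate radius computed in \cite{MK}.

\section{Conclusion}\label{sec:end}

We have described large steady circular fronts near the coincidence of a steady planar front and a supercritical Turing bifurcation, in all dimensions $d>1$. The results include the sharp law (\ref{eq:law}) for the critical radius, a second branch carrying spot A, the reconnection of the two branches, and a stack of isolas whose number diverges at the codimension-two point.

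Three questions remain open here. We have not studied temporal stability. We have not treated the Turing-unstable regime $\Lambda<0$, in which core-mediated snaking is observed \cite{MK}; it would be interesting to know how the isolas connect to it. Finally, a proof of (H3) and (H4) for the FCGLE will probably require validated numerics.

\appendix

\section{Derivation of the reduced equations}

We prove Theorem~\ref{thm:red} by solving (\ref{eq:rad}) in four regions: the core $[0,r_0]$, the interior $[r_0,\rho/2]$, the tail $[\rho/2,\rho-t_0]$, and the front $[\rho-t_0,\infty)$. The treatment of the core follows \cite{Scheel,LS,Hill}.

We first choose a small $\eps>0$, then large $t_0$ and $r_0$, and finally $\eta_0$. The symbol $o(1)$ refers to the limit $(p,\rho^{-1})\to(p_*,0)$ in $\cD$, in which $\lambda\to0$ and $\lambda\rho\to\infty$. Constants $C$ may depend on $M_0$, but not on $\eps$, $t_0$ or $r_0$. A term is $O_1(\eps)$ if it and its first derivatives are bounded by $C\eps$, after derivatives in $p$ have been divided by $\rho^2$. The symbol $o_1(1)$ is defined similarly.

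\subsection{Normal form}

The equation $h''+(2m/z)h'+h=0$ has the Hankel solution
\[
\mathcal H(z)=C_dz^{-m}e^{i(z-m\pi/2)}\varpi(z),\qquad \varpi=1+O(1/z).
\]
The function $\varpi$ has a differentiable asymptotic expansion in $1/z$ in a sector around the positive axis. The real part $J=\Re\,\mathcal H$ is the regular solution, with $J(0)=1$. Write $v=\Re(\mathcal H(rK)c)$ and $v_r=\Re(K\mathcal H'(rK)c)$, with $c(r)\in\mathbb C^2$. Variation of constants gives
\begin{equation}\label{eq:c}
c_r=-iC_d^{-2}K^{2m-1}r^{2m}\,\overline{\mathcal H(rK)}\,g(v),
\end{equation}
with $c(0)=v(0)$ for regular solutions. The vector $Z=\frac12C_d(rK)^{-m}e^{i(rK-m\pi/2)}c$ satisfies
\[
Z_r=(iK-m/r)Z+(2iK)^{-1}\bar\varpi\,g(\varpi Z+\bar\varpi\bar Z),\qquad\varpi=\varpi(rK).
\]

At $1/r=0$ the right side is $i$ times a function of $(Z,\bar Z)$ with real Taylor coefficients. On monomials that scale as $e^{il\varphi}$ under $Z\mapsto e^{i\varphi}Z$, the homological operator has spectrum near $i(l-1)k$. Hence a near-identity polynomial transformation removes all quadratic and all nonresonant cubic terms at $1/r=0$. It has real coefficients, is smooth in $p$, and is independent of $r$. Denoting the new values of $(Z_1,iZ_2)$ by $W=(X,Y)$, we obtain
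\begin{equation}\label{eq:nf}
\begin{aligned}
X_r&=(ik-m/r)X+Y+\cR_1,&\cR_1&=O(|W|^3+|W|^2/r),\\
Y_r&=(ik-m/r)Y+\Lambda X+q|X|^2X+\cR_2,&\cR_2&=O(|W|^2|Y|+|W|^4+|W|^2/r).
\end{aligned}
\end{equation}
The coefficient $q=q(p)$ is real and equals (\ref{eq:bq}) at $p_*$. The remainders are sums of monomials of the indicated types with smooth coefficients, so these bounds may be differentiated.

\subsection{The tail of the front}

Let $t=\rho-r\in[t_0,\ell]$, where $\ell=\rho/2$. Define
\[
R=\sqrt{\frac2q}\,\frac{\lambda}{\sinh\lambda t},\qquad\sigma=\lambda\coth\lambda t,\qquad n=\mathrm{sech}^2\lambda t .
\]
These functions are smooth in $\Lambda$, also at $\Lambda=0$. They satisfy
\[
R_t=-\sigma R,\quad\sigma_t=-n\sigma^2,\quad n_t=-2n(1-n)\sigma,\quad qR^2=2n\sigma^2,\quad\Lambda=(1-n)\sigma^2,
\]
and $1/t\le\sigma\le1/t+\lambda$. We introduce $y=(\xi,\theta,\zeta)$, with $\zeta=\zeta_1+i\zeta_2$, by
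\begin{equation}\label{eq:coord}
X=R\,(\rho/r)^me^{-ikt+\xi+i\theta},\qquad Y=\sigma(1+n\xi+\zeta)X .
\end{equation}
With a dot denoting $\sigma^{-1}\partial_t$, Eq.~(\ref{eq:nf}) becomes
\begin{equation}\label{eq:y}
\dot\xi=-n\xi-\zeta_1+G_1,\quad\dot\theta=-\zeta_2+G_2,\quad\dot\zeta_1=(2+2n)\zeta_1+G_3,\quad\dot\zeta_2=(2+n)\zeta_2+G_4,
\end{equation}
where $G_1+iG_2=-\cR_1/(\sigma X)$ and
\[
G_3+iG_4=(n\xi+\zeta)^2-2n\bigl[(\rho/r)^{2m}e^{2\xi}-1-2\xi\bigr]-\frac{\cR_2-Y\cR_1/X}{\sigma^2X}-nG_1 .
\]
For small $\xi$ and $\zeta$ we have $|W|\le C\sqrt n\,\sigma$, and hence
\begin{equation}\label{eq:G}
|G|\le C(|\zeta|^2+n\xi^2+\cE),\qquad|D_yG|\le C(|\zeta|+n|\xi|+\cE),\qquad\cE\equiv\sqrt n\,(\sigma+t/\rho).
\end{equation}
Moreover $\int\cE\sigma\,dt\le C(t_0^{-1}+\lambda+(\lambda\rho)^{-1})$, which we make smaller than $\eps$. The \emph{limit problem} is (\ref{eq:y}) with $p=p_*$ and $\rho=\ell=\infty$. In it $\sigma=\cE=1/t$ and $n=1$.

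For $0\le j\le5/2$ set $w=(t/t_0)^j$ and
\[
\|y\|_j=\sup\frac{|y|}w+\int_{t_0}^\ell\frac{|\zeta|+n|\xi|}{w}\,\sigma\,dt .
\]

\begin{lemma}\label{lem:tail}
Let $\xi(t_0)=\xi_0$, $\theta(t_0)=\theta_0$ and $\zeta(\ell)=\zeta_\ell$ be given, with $|\xi_0|,|\zeta_\ell|\le2\eps$. Then (\ref{eq:y}) has a solution with $\|y-(0,\theta_0,0)\|_0\le C\eps$, unique in a ball of fixed radius. At fixed $\ell$ it satisfies
\begin{equation}\label{eq:der}
|\partial_{\xi_0}y|+|\partial_{\theta_0}y|\le C,\qquad|\partial_{\zeta_\ell}y|\le C(t/\ell)^{5/2},\qquad|\nabla_py|+\rho^2|\partial_\rho y|\le C\eps t^2 .
\end{equation}
The limit problem has a corresponding solution for each $(\xi_0,\theta_0)$. As $(p,\rho^{-1})\to(p_*,0)$, the function $y$ converges to it locally uniformly. Its derivatives with respect to $\xi_0$, $\theta_0$, $p$ and $\rho^{-1}$ converge to solutions of the limiting variational equations that are $O(t^2)$. The convergence is uniform in the data.
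\end{lemma}

\begin{proof}
We have $3\tanh x\le x(2+\mathrm{sech}^2x)$ for $x\ge0$, because the difference vanishes at $0$ and has derivative $2\tanh x\,(\tanh x-x\,\mathrm{sech}^2x)\ge0$. Hence
\[
0\le\dot w/w=j/(t\sigma)\le\tfrac56(2+n).
\]
First regard $G$ as a given forcing. The equations for $\zeta_1/w$ and $\zeta_2/w$ have growth rates at least $1/3$, and we integrate them backward from $\ell$. Those for $\xi/w$ and $\theta/w$ have rates at most $-n$ and $0$, and we integrate them forward from $t_0$. This yields
\begin{equation}\label{eq:lin}
\|y\|_j\le C\Bigl(|\xi_0|+|\theta_0|+\frac{|\zeta_\ell|}{w(\ell)}+\int_{t_0}^\ell\frac{|G|}w\,\sigma\,dt\Bigr).
\end{equation}
For $\ell=\infty$, finiteness of the norm replaces the condition at $\ell$. By (\ref{eq:G}), $\int|D_yG|\sigma\,dt$ is small on a small ball around $(0,\theta_0,0)$. The contraction principle with $j=0$ gives the solution. The same smallness shows that (\ref{eq:lin}) holds for the linearization about it, for every $j\in[0,5/2]$.

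The first two bounds in (\ref{eq:der}) follow with $j=0$ and $j=5/2$. The $p$-derivatives of $\log R$, $\log\sigma$, $\log n$ and $kt$ are $O(t^2)$. Thus $\nabla_py$ has a forcing of size $Ct^2(|\zeta|+n|\xi|+\cE)$. The forcing for $\rho^2\partial_\rho y$ is at most $C\sqrt n\,t\le Ct^2\cE$. Taking $j=2$ gives the last bound.

By the Arzel\`a--Ascoli theorem, any sequence of solutions and derivatives has a subsequence that converges locally uniformly. The limits solve the limiting equations and, by Fatou's lemma, obey the same norm bounds. They are therefore unique, which proves the convergence.
\end{proof}

Since $y_t(\ell)=O(\eps)$, changing $\ell$ is equivalent to changing $\zeta_\ell$ at a rate $O(\eps)$. The dependence through $\ell=\rho/2$ therefore adds only $O(\rho^{-5/2})$ to $\partial_\rho y(t_0)$, and only $O(\eps)$ to the $\rho$-derivative of $y(\ell)$.

\begin{lemma}\label{lem:U}
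With $t=-x$, the front $U$ corresponds to a solution $y^*$ of the limit problem with $y^*=(0,\theta_\infty,0)+O(t^{-1/2})$.
\end{lemma}

\begin{proof}
Along $U$, as $x\to-\infty$, Eq.~(\ref{eq:nf}) gives $\partial_x\Re(\bar XY)=(1+o(1))(|Y|^2+q|X|^4)$. Hence $\Re(\bar XY)>0$ there. Take any sequence $x_l\to-\infty$, and let $s_l=(|X|^4+|Y|^2)^{1/4}$ at $x_l$. The rescaled functions
\[
e^{-ikx/s_l}\bigl(s_l^{-1}X,\ s_l^{-2}Y\bigr)(x_l+x/s_l)
\]
converge along a subsequence to a nonzero solution of $\tilde X'=\tilde Y$, $\tilde Y'=q|\tilde X|^2\tilde X$ with $(|\tilde X|^2)'\ge0$.

This solution is bounded backward, so it exists on $(-\infty,0]$, and $(|\tilde X|^2)''=2|\tilde Y|^2+2q|\tilde X|^4$ is integrable there. Its first integrals $|\tilde Y|^2-q|\tilde X|^4/2$ and $\Im(\overline{\tilde X}\tilde Y)$ must therefore vanish. It follows that $Y/(|X|X)\to\sqrt{q/2}$, and then that $\partial_x|X|^{-1}\to-\sqrt{q/2}$. Hence $\xi,\zeta\to0$.

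In the time $\log t$, the pair $(\xi,\zeta)$ solves a hyperbolic system with rates $-1,4,3$, quadratic nonlinearity, and forcing $O(1/t)$. It is therefore $O(t^{-1/2})$. The equation for $\theta$ completes the proof.
\end{proof}

We take $t_0$ so large that $\|y^*-(0,\theta_\infty,0)\|_0\le\eps$. From now on we impose $\theta_0=\theta^*(t_0)$. This condition defines $\rho$. It is transverse to translations, because $\partial_x\arg X=k_*+O(1/t_0)$ along $U$.

\subsection{Matching at the front}

\begin{lemma}\label{lem:front}
For $|\zeta_\ell|\le\eps$ there are $C^1$ functions $\xi_0$ and $S^0$ of $(\rho,p,\zeta_\ell)$ with the following properties. A solution from Lemma~\ref{lem:tail} with initial value near $\xi^*(t_0)$ continues along $U$ to $A^-$ if and only if this value is $\xi_0$ and $S^0=0$. Moreover,
\begin{equation}\label{eq:S0}
S^0\to0,\quad\nabla_pS^0\to(S_\nu,S_\gamma),\quad\rho^2\partial_\rho S^0\to-S_\kappa,\quad\partial_{\zeta_\ell}S^0=O(\rho^{-5/2}).
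\end{equation}
The number $\Xi=\xi(\ell)+i(\theta(\ell)-\theta_\infty)$ is $O_1(\eps)$ as a function of $(\rho,p)$, and $|\partial_{\zeta_\ell}\Xi|\le C$.
\end{lemma}

\begin{proof}
In the time $\log t$, the linearization of the limit problem about $y^*$ is an integrable perturbation of a constant matrix with the simple eigenvalues $-1,0,3,4$. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL} it has solutions $t^l(y_l+o(1))$, $l=-1,0,3,4$, where the $y_l$ are the eigenvectors.

The first two solutions span the tangent space $T^u$ of the family of limit solutions, and they decay in the variables $(u,u')$. By (\ref{eq:coord}), a variation of size $O(1)$ in $(u,u')$ has size $O(t^2)$ in $y$. So $T^u$ consists precisely of the variations that are bounded as $x\to-\infty$.

Let $T^s$ be the tangent space of the two-dimensional stable manifold of $A^-$. By (H3), $T^u+T^s$ has codimension one. Its annihilator is spanned by
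\[
\Psi(v)=\psi\cdot v'-\psi'\cdot v
\]
for a solution $\psi$ of the adjoint equation. In the coordinates $y$ this covector is a combination of the duals of the solutions with $l=3,4$, so it is $O(t^{-3})$. Thus $\psi=O(1/|x|)$ at $-\infty$, while $\psi$ decays exponentially at $+\infty$. Conversely, any bounded adjoint solution annihilates $T^u+T^s$. This shows that $\psi$ is unique up to a factor.

The solutions of the radial equation on $r\ge\rho-t_0$ that follow $U$ to $A^-$ form a two-dimensional manifold. Since $A^-$ is hyperbolic, this manifold is $C^1$ in $(p,\rho^{-1})$ up to $\rho^{-1}=0$. At $r=\rho-t_0$, subtract the value of $(u,u_r)$ given by Lemma~\ref{lem:tail} from a point of this manifold. In the limit, the derivatives of this difference with respect to $\xi_0$ and the two manifold coordinates span $T^u+T^s$. By Lemma~\ref{lem:tail} and the implicit function theorem, there is a locally unique choice of these three variables for which the difference lies in a fixed line complementary to $T^u+T^s$. We define $S^0$ as $\Psi$ applied to this difference.

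The derivatives of the three variables with respect to $p$ and $\rho^{-1}$ remain bounded, and those with respect to $\zeta_\ell$ are $O(\rho^{-5/2})$. With (\ref{eq:der}), this gives the claims about $\Xi$ and $\partial_{\zeta_\ell}S^0$.

It remains to identify the limits. The limiting derivatives $v^u$ and $v^s$ of the two pieces with respect to $\nu$, $\gamma$ or $\rho^{-1}$ solve $v''+F_uv=-f$, with $f=F_\nu$, $F_\gamma$ or $2mU'$ respectively. Hence $\Psi(v)'=-\psi\cdot f$. At $+\infty$ we have $\Psi(v^s)\to0$. At $-\infty$, the variation $v^u$ has size $O(t^2)$ in the coordinates $y$. This bound includes the contribution from the explicit parameter dependence of the coordinates. So $\Psi(v^u)=O(1/t)\to0$. Therefore the integrals (\ref{eq:mel}) converge, and $\Psi(v^s-v^u)=\int\psi\cdot f\,dx$, which proves (\ref{eq:S0}).
\end{proof}

\subsection{The interior and the core}

On $[r_0,\rho/2]$ we use the variables
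\begin{equation}\label{eq:z}
z_\pm=\frac{2B}{C_d\lambda}(kr)^me^{-i(kr-m\pi/2)}\,(X\pm Y/\lambda).
\end{equation}
By (\ref{eq:nf}),
\[
\partial_rz_\pm=\pm\lambda z_\pm+\mathcal N_\pm,\qquad\mathcal N_\pm=O(\lambda r^{-2m}|z|^3+r^{-m-1}|z|^2).
\]
We prescribe $z_-(r_0)=x_-$ and $z_+(\rho/2)=Me^{\lambda\rho/2}x_+$, where $|x_-|\le C$ and $1/2\le|x_+|\le2$. The corresponding integral equations are
\[
\begin{aligned}
z_+&=Me^{\lambda r}x_+-\int_r^{\rho/2}e^{\lambda(r-s)}\mathcal N_+\,ds,\\
z_-&=e^{-\lambda(r-r_0)}x_-+\int_{r_0}^re^{-\lambda(r-s)}\mathcal N_-\,ds .
\end{aligned}
\]
We use the supremum norm with weight $\omega=Me^{\lambda r}+e^{-\lambda r}$. Since $|\omega'|\le\lambda\omega$, both kernels multiplied by $\omega(s)$ are at most $\omega(r)$. On the set $|z|\le C\omega$, the nonlinearity has Lipschitz constant $V=C(\lambda r^{-2m}\omega^2+r^{-m-1}\omega)$.

To estimate $\int V$, note that $\omega\le C$ for $r\le2m/\lambda$. For $2m/\lambda\le r\le\rho/2$, the function $Mr^{-m}e^{\lambda r}$ has logarithmic derivative at least $\lambda/2$, and its value at $\rho/2$ is $C_*(2k_*)^me^{-\lambda\rho/2}$. It follows that
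\[
\sup V+\int_{r_0}^{\rho/2}V\,dr\le C(r_0^{-m}+e^{-\lambda\rho/2}).
\]
We choose $r_0$ with $r_0^{-m}\le\eps^2$. The contraction principle then gives a unique solution, and the integral terms are $O(\eps^2\omega)$.

The same bound holds for the derivatives of these terms with respect to $x_\pm$ and $\rho$. For the derivatives in $p$, we use $\nabla_p\lambda=O(1/\lambda)$. Differentiating the exponentials and $M$ costs a factor $O(\rho/\lambda)$, and differentiating $\mathcal N_\pm$ costs a factor $O(r+\lambda^{-2})$. Both are $o(\rho^2)$. Since also $e^{-\lambda\rho}/M=O(\rho^{-m})$, we conclude that
\begin{equation}\label{eq:inner}
z_+(r_0)=Mx_++O_1(\eps^2),\qquad z_-(\rho/2)/z_+(\rho/2)=O_1(\eps^2).
\end{equation}

In the core we take $v(0)=B^{-1}(\lambda ae_1+\lambda^2he_2)$, with $a$ and $h$ bounded. On the fixed interval $[0,r_0]$,
\[
v=B^{-1}\lambda aJ(kr)e_1+O(\lambda^2),\qquad g_2(v)=bB^{-2}\lambda^2a^2J(kr)^2+O(\lambda^3).
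\]
Any analytic function of $K$ is upper triangular up to $O(\lambda^2)$. Hence (\ref{eq:c}) gives $c_1(r_0)=B^{-1}\lambda a+O(\lambda^2)$ and
\[
ic_2(r_0)=\frac{i\lambda^2h}{B}+\frac{b\lambda^2a^2}{B^2C_d^2k^2}\int_0^{kr_0}z^{2m}\,\overline{\mathcal H}J^2\,dz+O(\lambda^3).
\]
Here $b$ and $k$ are evaluated at $p$. For large $z$ the integrand is $z^{-m}$ times a trigonometric polynomial of mean zero, plus $O(z^{-m-1})$. The integral therefore converges as $r_0\to\infty$, with error $O(r_0^{-m})$. Its real part is given by the classical formula
\[
\int_0^\infty z^{2m}J^3\,dz=C_d^3I_d
\]
(see \cite[\S13.46]{Watson} and \cite{Hill}). We write the full limit as $C_d^3I_d(1-i\iota)$, with $\iota$ real.

The normal form transformation changes $W(r_0)$ by $O(\lambda^2r_0^{-2m})$, and so changes $z_\pm$ by $O(r_0^{-m})$. Using (\ref{eq:z}) and the definition of $B$, and setting $\tilde h=h-\iota a^2$, we obtain
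\begin{equation}\label{eq:core}
z_\pm(r_0)=a\pm(a^2+i\tilde h)+O_1(\eps^2).
\end{equation}
The derivative bounds hold because the errors are smooth in $(a,h,\lambda,p)$, and $\rho^{-2}\nabla_p\lambda\to0$.

\subsection{Completion of the proof}

At $t=\ell$ we have
\[
R=2\sqrt{2/q}\,\lambda e^{-\lambda\rho/2}(1+o_1(1)),\qquad\sigma/\lambda=1+o_1(1),\qquad n=o_1(1).
\]
Substituting (\ref{eq:coord}) into (\ref{eq:z}), and using $C_*=8|B|\sqrt{2/q}/C_d$, we find that the tail and interior solutions agree at $r=\rho/2$ if and only if
\[
x_+=e^{-i(k\rho+\phi)}(1+\zeta_\ell/2)e^\Xi+o_1(1),\qquad\frac{z_-(\rho/2)}{z_+(\rho/2)}=-\frac{\zeta_\ell}{2+\zeta_\ell}+o_1(1).
\]
We substitute the first equation into the second. By (\ref{eq:inner}) and Lemma~\ref{lem:front}, the result is a contraction for $\zeta_\ell$. Its solution, as a function of $(x_-,\rho,p)$, satisfies
\[
\zeta_\ell=O_1(\eps^2),\qquad x_+=e^{-i(k\rho+\phi)}+O_1(\eps).
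\]

At $r=r_0$, the lower sign in (\ref{eq:core}) determines $x_-$. The upper sign, together with (\ref{eq:inner}), gives
\[
a+a^2+i\tilde h=Me^{-i(k\rho+\phi)}+O_1(\eps).
\]
The imaginary part determines $\tilde h$ uniquely in $|\tilde h|\le M_0+1$. The real part is the first equation in (\ref{eq:red}), with $E=O_1(\eps)$.

The error in (\ref{eq:core}) vanishes at $a=h=0$. Also, the weight $Me^{\lambda r}+|x_-|e^{-\lambda r}$ shows that the first error in (\ref{eq:inner}) is at most $C\eps^2(M+|x_-|)$. Hence $|E|\le C\eps(|a|+M)$. Taking $C\eps\le\eta$ proves (ii).

Set $S=S^0(\rho,p,\zeta_\ell(a,\rho,p))$. The derivatives of $\zeta_\ell$ are $O(1)$ in $a$ and $\rho$, and $O(\rho^2)$ in $p$. By (\ref{eq:S0}) they enter multiplied by $O(\rho^{-5/2})$, which gives the three limits in (iii).

Increasing $\rho$ keeps a point in $\cD$, because $\lambda\rho>m$. Integrating $\partial_\rho S$ to infinity therefore gives
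\[
S=S^\infty(p)+(S_\kappa+o(1))/\rho .
\]
The set $\Lambda>0$ is locally a smooth half-plane, and $S^\infty\to0$ as $p\to p_*$. Integrating $\nabla_pS$ along curves in this set, and letting $\rho\to\infty$, gives the expansion in (iii).

Finally we check (i). The formula for $u(0)$ holds by construction. The convergence to $U$ follows from Lemmas~\ref{lem:tail} and \ref{lem:front}, together with the bounds $|W|\le C/t$ in the tail and $|W|\le C\lambda$ in the interior. The solution $u$ determines $a$ through $u(0)$, and $\rho$ through the transverse phase condition, so the correspondence is injective. Each step above is unique in an open set of data, so every nearby solution of (\ref{eq:rad}) is obtained. \qed

\section{Systems satisfying the hypotheses}

We construct smooth $F$ satisfying (H1)--(H4), with either sign of $\chi$. First prescribe $F$ near $A^\pm$ so that (H1) and (H2) hold and $\Lambda_\gamma\ne0$. For example, take $g=(0,v_1^2+Lv_1^3)$ with $L$ large.

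At $p_*$, choose a solution that leaves $A^+$, which exists by Lemma~\ref{lem:tail}, and a solution that enters $A^-$. Follow each away from its equilibrium until it first reaches a small circle around that equilibrium. By Sard's theorem we may assume that the crossings are transverse. Join the two solutions smoothly by an embedded arc $U(x)$ outside the two discs, with $U'\ne0$. Define $F=-U''$ on the arc, and extend $F$ smoothly. Let $\mathbf n$ be the normal to the arc. Then $F_u\mathbf n$, $F_\nu$ and $F_\gamma$ can still be changed freely on a subarc of nonzero curvature.

Suppose that (H3) fails, so that there is a bounded solution $v$ of the linearization independent of $U'$. If $v=fU'$ on the subarc for a scalar function $f$, then $f''U'+2f'U''=0$, which forces $f'=0$. Hence $\mathbf n\cdot v\not\equiv0$ there. Add to $F_u\mathbf n$ a small vector $\varphi(x)$ with $\int(\psi\cdot\varphi)(\mathbf n\cdot v)\,dx\ne0$ for some bounded adjoint solution $\psi$. This separates $T^u$ from $T^s$, and gives (H3).

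Suppose next that $S_\kappa=0$. Take a small bump function $f\ge0$, supported in the part of the subarc where $\psi\ne0$. Define $\hat\psi$ by $\hat\psi\cdot U'=f$ and $\hat\psi\cdot U''=f'/2$. Then $\tilde\psi=\psi+\hat\psi$ satisfies $\tilde\psi'\cdot U'=\tilde\psi\cdot U''$. Differentiating this identity gives the $U'$ component of the adjoint equation. A small change of $F_u\mathbf n$ on the support of $f$ makes the $\mathbf n$ component hold as well. Hypothesis (H3) persists, and now $S_\kappa=2m\int f\,dx\ne0$.

Finally, the choice of $F_\nu$ and $F_\gamma$ on the subarc gives $S_\nu$ and $S_\gamma$ any prescribed values.

\end{document}
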